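\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A spherically symmetric energy momentum tensor does not require any spacetime symmetry: perfect fluid cosmological solutions without Killing vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deforming an open FLRW universe across a foliation by totally geodesic planes, we obtain perfect fluid solutions of the Einstein equations whose density, pressure, velocity and volume element are exactly spherically symmetric, while the metric has no Killing vector on any open set. The solutions are regular after the big bang and future complete. They inherit the energy conditions of the background and tend to it at spatial infinity. For dust, the energy momentum tensor is spherically symmetric in every index position. One and the same source generates an infinite-dimensional family of non-isometric spacetimes, and it generates no spherically symmetric spacetime, not even locally. We also give a dust solution with a spherically symmetric source and no global Killing vector which is exactly Einstein--de Sitter outside a ball.
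\end{abstract}

\maketitle

A structure in an expanding universe is usually modelled by assigning a symmetry to its matter and imposing the same symmetry on the metric. The Lema\^{\i}tre--Tolman--Bondi (LTB) models arise in this way. Every isometry is a symmetry of the energy momentum tensor, and the converse question is studied under the name of matter collineations \cite{CCV,HRV}. The converse can fail. LTB dust has collineations that are not isometries \cite{HDOC}, and the mixed tensor $T^\mu{}_\nu$ of a comoving perfect fluid in a Bianchi I universe is invariant under all spatial diffeomorphisms. Both spacetimes, however, are highly symmetric.

For a structure in an asymptotically FLRW universe, Bagheri and Mansouri \cite{BM} found a conformally rescaled Curzon metric which is only axially symmetric although its $T_{\mu\nu}$ is spherically symmetric. That solution needs a heat flux, is singular at $r=0$, and keeps a Killing vector. Moreover, the symmetry holds only for the covariant components. The invariant $R_{\mu\nu}R^{\mu\nu}$ computed there depends on the polar angle, and hence so do the eigenvalues of $T^\mu{}_\nu$. Here we show that a regular perfect fluid, spherically symmetric in all its variables, can generate an asymptotically FLRW spacetime with no symmetry at all.

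We work within the solutions of Szekeres and Szafron \cite{Szekeres,Szafron}, whose local form is well known \cite{GW,Stephani}. Generic Szekeres metrics have no Killing vectors \cite{BST,GH}. The closest precedents for our construction are the class II models of Meures and Bruni \cite{MB}, in which the centre of an inhomogeneity follows an arbitrary curve in a flat background, and the thermodynamic class II models of Coll, Ferrando and S\'aez \cite{CFS}, in which the density depends on time and on one comoving function. Our first family belongs locally to the latter class. What is new is the choice that makes the whole source spherically symmetric, together with the global properties and the non-uniqueness and non-existence statements proved below. We derive the field equations directly to keep the argument self-contained.

We write $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$, and call $(\rho,p,u^\mu,u_\mu)$ the source of a perfect fluid solution. As in \cite{BM}, a tensor field is spherically symmetric if it is invariant under an action of $SO(3)$, which is not assumed to be isometric. For the source, this action will be the rotation of $x\in\mathbb{R}^3$ in global coordinates $(t,x)$. If the source is spherically symmetric, so is
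\begin{equation}
T^\mu{}_\nu=(\rho+p)u^\mu u_\nu+p\,\delta^\mu_\nu ,
\end{equation}
and for dust so are $T_{\mu\nu}$ and $T^{\mu\nu}$. When $\rho p\neq0$ the last two cannot be added without making the metric symmetric. Indeed, if $\xi$ preserves both $T^\mu{}_\nu$ and $T_{\mu\nu}$, then $(\mathcal{L}_\xi g)_{\mu\alpha}T^\alpha{}_\nu=0$, and $T^\alpha{}_\nu$ is invertible. The same argument applies to $T^{\mu\nu}$.

Take an open FLRW background with smooth scale factor $a(t)$, $0<t<\infty$, and $H=\dot a/a$:
\begin{equation}
\bar\rho+\Lambda=3\Big(H^2-\frac1{a^2}\Big),\quad
\dot H=-\frac{\bar\rho+\bar p}{2}-\frac1{a^2}.
\label{bg}
\end{equation}
We assume that $a\to0$ as $t\to0$, that $H>0$ and $\bar\rho+\bar p>0$, and that the conformal time $\eta=\int_0^t dt/a$ is finite. Dust, radiation and their mixtures satisfy these assumptions for every $\Lambda\geq0$.

Represent the hyperbolic plane $\mathbb{H}^2$ as the hyperboloid $\langle Y,Y\rangle=-1$, $Y^0>0$, in Minkowski space $\mathbb{R}^{2,1}$, with metric $\gamma$ and covariant derivative $D$. Let $c(z)$, $z\in\mathbb{R}$, be a smooth curve in $\mathbb{H}^2$ of finite length $\ell$, with all its derivatives bounded in $\mathbb{R}^{2,1}$. Put
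\begin{equation}
A=-\langle c(z),Y\rangle=\cosh\chi,\qquad w=\frac{1}{A\cosh z},
\label{Aw}
\end{equation}
where $\chi$ is the distance from $Y$ to $c(z)$. Then $0<w\leq1$ and $D_ID_JA=A\gamma_{IJ}$. On $(0,\infty)\times\mathbb{H}^2\times\mathbb{R}$ we consider the metric $g_c$ given by
\begin{equation}
ds^2=-dt^2+a^2\big[\gamma+A^2\big(1+F(t)w\big)^2dz^2\big].
\label{metric}
\end{equation}

To find its curvature, write $g_{zz}=B^2$ with $B=aA+aF/\cosh z$. The hypersurfaces $z=$ const are totally geodesic and carry the metric $-dt^2+a^2\gamma$. By the Gauss and Codazzi equations, the Riemann tensor consists of their intrinsic curvature and of the components $R_{i3j3}=-B_{;ij}/B$, where the index $3$ refers to the unit normal. The Hessian of $B$ on these hypersurfaces is
\begin{equation}
B_{;tt}=\ddot B,\quad B_{;tI}=0,\quad B_{;IJ}=a(A-\dot a\dot B)\gamma_{IJ}.
\end{equation}
In an orthonormal frame with $e_0=\partial_t$, the only independent nonzero components are therefore ($I=1,2$, no sum)
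\begin{equation}
\begin{aligned}
R_{0I0I}&=-\frac{\ddot a}{a},\qquad R_{1212}=H^2-\frac1{a^2},\\
R_{0303}&=-\frac{\ddot a}{a}-\frac{(\ddot F+2H\dot F)w}{1+Fw},\\
R_{I3I3}&=H^2-\frac1{a^2}+\Delta ,
\end{aligned}
\label{riem}
\end{equation}
where
\begin{equation}
\Delta=\frac{N}{a^3}\,\frac{w}{1+Fw},\qquad N=a^3H\dot F+aF .
\label{Delta}
\end{equation}
The Ricci tensor is diagonal, with $R_{11}=R_{22}$. The perfect fluid condition $R_{11}=R_{33}$ becomes $R_{0303}=-\ddot a/a+\Delta$, that is
\begin{equation}
\ddot F+3H\dot F+\frac{F}{a^2}=0 .
\label{ode}
\end{equation}
Using $G_{00}=R_{1212}+2R_{1313}$ and $G_{33}=2R_{0101}-R_{1212}$, we obtain
\begin{equation}
\rho=\bar\rho+2\Delta,\quad p=\bar p,\quad u^\mu=\delta^\mu_t,\quad u_\mu=-\partial_\mu t .
\label{source}
\end{equation}
The expansion rates along $e_1,e_2,e_3$ are $H,H,H+s$, where
\begin{equation}
s=\frac{\dot Fw}{1+Fw}.
\label{s}
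\end{equation}

We take the solution of (\ref{ode}) that is regular at the big bang. With a prime for $d/d\eta$, the equation reads $(a^2F')'=-a^2F$. For any constant $F_0>0$ we therefore solve
\begin{equation}
F(\eta)=F_0-\int_0^\eta\frac{d\eta_1}{a^2(\eta_1)}\int_0^{\eta_1}a^2F\,d\eta_2 .
\label{volterra}
\end{equation}
Since $a$ increases, the $n$th term of the iteration is bounded by $F_0\eta^{2n}/(2n)!$. The solution thus exists for all $t>0$, and $F'=O(\eta)$ near $\eta=0$. From (\ref{bg}) and (\ref{ode}),
\begin{equation}
\dot N=-\tfrac12(\bar\rho+\bar p)\,a^3\dot F .
\label{Ndot}
\end{equation}
Because $a'$ is positive and integrable near $0$, $\eta a'$ tends to zero along some sequence $\eta\to0$, and so does $N=a'F'+aF$. As long as $F>0$, Eq.~(\ref{volterra}) gives $\dot F<0$, so $N$ increases from zero. At a first zero of $F$ we would then have $N>0$, whereas (\ref{Delta}) would give $N=a^3H\dot F<0$. Hence
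\begin{equation}
0<F<F_0,\qquad \dot F<0,\qquad N>0
\label{signs}
\end{equation}
for all $t>0$. The metric is therefore smooth everywhere, with no shell crossing, however large $F_0$ is. It is analytic if $a$ and $c$ are. Since $\rho>\bar\rho$ and $p=\bar p$, each of the null, weak, dominant and strong energy conditions holds if it holds in the background.

We now exhibit the symmetry of the source. Let $L(z)$ be the pure boost that takes $c(z)$ to $(1,0,0)$. Put $X=L(z)Y$, so that $X^0=A$, and define
\begin{equation}
x=(X^1,\,X^2,\,X^0\sinh z),\qquad r=|x| .
\label{coords}
\end{equation}
This is a diffeomorphism of $\mathbb{H}^2\times\mathbb{R}$ onto $\mathbb{R}^3$, since $x^1$ and $x^2$ determine $X$, and $x^3$ then determines $z$. From $(X^0)^2=1+(X^1)^2+(X^2)^2$ we get $1+r^2=A^2\cosh^2z$, so that $w=(1+r^2)^{-1/2}$. Consequently
\begin{equation}
\rho=\bar\rho(t)+\frac{2N(t)}{a^3(t)\big[\sqrt{1+r^2}+F(t)\big]} .
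\label{rho}
\end{equation}
The change of coordinates does not involve $t$, so $p$, $u^\mu$ and $u_\mu$ keep the form (\ref{source}). The boost preserves the area element $d\sigma=dX^1dX^2/X^0$ of $\gamma$, which gives $A\,d\sigma\,dz=dX^1dX^2dz=w\,d^3x$. In the coordinates $(t,x)$ we thus have
\begin{equation}
\sqrt{-g}=a^3w\,(1+Fw).
\label{vol}
\end{equation}
The source and the volume element are spherically symmetric, and \emph{they do not depend on the curve $c$}. They describe an overdensity that decreases monotonically away from $r=0$.

For dust, Eq.~(\ref{Ndot}) integrates to $2N=\bar\rho a^3(F_0-F)$, and
\begin{equation}
\rho=\bar\rho\;\frac{\sqrt{1+r^2}+F_0}{\sqrt{1+r^2}+F}.
\end{equation}
If $\Lambda=0$, then $a\propto\cosh\eta-1$ and
\begin{equation}
F=3F_0\,\frac{\eta\sinh\eta-2\cosh\eta+2}{(\cosh\eta-1)^2},
\end{equation}
so the central density contrast grows from $0$ to $F_0$. For a radiation background with $\Lambda=0$ we have $a\propto\sinh\eta$ and $F=F_0\,\eta/\sinh\eta$. Note that when the pressure varies the fluid is not barotropic, since $p$ is homogeneous and $\rho$ is not.

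Next we examine spatial infinity. The metric $\bar h=\gamma+A^2dz^2$ has constant curvature $-1$, by the argument leading to (\ref{riem}) and $D_ID_JA=A\gamma_{IJ}$. It is complete because $A\geq1$, and the manifold is simply connected. It is therefore hyperbolic space, and $\bar g=-dt^2+a^2\bar h$ is the background universe. With the $\bar h$-unit form $\nu=A\,dz$,
\begin{equation}
g_c-\bar g=a^2(2Fw+F^2w^2)\,\nu\otimes\nu .
\label{diff}
\end{equation}
Let $d$ be the $\bar h$-distance from the centre $(c(0),0)$. We can reach $(Y,z)$ by following the curve $(c(\zeta),\zeta)$ up to $\zeta=z$ and then a geodesic in the plane of constant $z$. Hence $d\leq|z|+\ell+\chi$, and
\begin{equation}
w\leq4e^{\ell-d}.
\label{falloff}
\end{equation}
The metric thus tends to FLRW uniformly in all directions, like the inverse of the areal radius $a\sinh d$. This is also the rate in \cite{BM}.

The same rate holds for all derivatives. Choose an orthonormal frame $E_1,E_2$ on $\mathbb{H}^2$ with constant connection coefficients, as in the half-plane model, and put $E_3=A^{-1}\partial_z$. The vectors $Y,E_1,E_2\in\mathbb{R}^{2,1}$ have components bounded by $Y^0$, and their derivatives along $E_1,E_2$ are constant linear combinations of themselves. Since $c$ and its derivatives are bounded, $Y^0=O(A)$, and every repeated derivative of $A$ along $E_1,E_2,\partial_z$ is $O(A)$. The quotients of these derivatives by $A$, together with $1/A$ and $\tanh z$, generate an algebra of bounded functions closed under $E_1,E_2,E_3$. It contains the connection coefficients of $\bar h$ and the functions $E_i\ln w$. Every covariant derivative of (\ref{diff}) is therefore $O(w)$, uniformly on compact time intervals.

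The spacetime is also future complete. By (\ref{signs}) and (\ref{diff}), causal curves of $g_c$ are causal for $\bar g$, so the slices $t=$ const are Cauchy surfaces. Let $P$ be the spatial momentum of a causal geodesic with affine parameter $\lambda$ and mass $m\geq0$. The geodesic equation says that $-d\ln P/dt$ is the expansion rate in the direction of motion. This rate is at least $H+s>\dot F$, so $P(t)\leq e^{F_0}P(t_0)$ for $t\geq t_0$. Hence $dt/d\lambda=\sqrt{P^2+m^2}$ is bounded, and $t=\infty$ lies at infinite affine distance.

To detect the asymmetry of their metric, Bagheri and Mansouri used the Kretschmann scalar. In our case it is
\begin{equation}
\begin{aligned}
K={}&8\Big(\frac{\ddot a}{a}\Big)^2+4\Big(\frac{\ddot a}{a}-\Delta\Big)^2+4\Big(H^2-\frac1{a^2}\Big)^2\\
&+8\Big(H^2-\frac1{a^2}+\Delta\Big)^2 ,
\end{aligned}
\end{equation}
which depends only on $t$ and $r$. By (\ref{riem}), the same is true of every algebraic invariant of the Riemann tensor. We must therefore determine the isometries directly.

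Let $\Phi$ be a local isometry from $g_c$ to $g_{\tilde c}$, both with the same $a$ and $F$. It preserves the Ricci tensor, so it maps $u$ to $\pm u$. The expansion tensor has the double eigenvalue $H>0$ and the simple eigenvalue $H+s$, where $s\neq0$. The sign must therefore be $+$, and $\Phi$ preserves $H$ and $s$. Now $H$ is strictly decreasing by (\ref{bg}), and $s$ is strictly monotonic in $w$ at fixed $t$. Hence $\Phi$ preserves $t$ and $w$. It also preserves the two eigenspaces, which are the tangent planes of $\mathbb{H}^2$ and the direction $\partial_z$. Locally, then,
\begin{equation}
\Phi(t,Y,z)=\big(t,\psi(Y),\zeta(z)\big).
\end{equation}
Here $\psi$ preserves $\gamma$, so it is the restriction of a constant Lorentz transformation $M$. The quantity $|D\ln w|_\gamma=\tanh\chi$ is preserved as well, and hence so is $A$. This means that $\langle\tilde c(\zeta),MY\rangle=\langle c(z),Y\rangle$ on an open set of $Y$, so $\tilde c(\zeta)=Mc(z)$. Finally, the invariance of $w$ and $A$ gives $\cosh\zeta=\cosh z$. Thus
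\begin{equation}
\Phi(t,Y,z)=(t,MY,\pm z),\qquad \tilde c(\pm z)=Mc(z).
\label{iso}
\end{equation}
Conversely, every such map is an isometry.

Suppose now that $dc/dz$ vanishes nowhere. The flow of a local Killing vector consists of maps (\ref{iso}) with $\tilde c=c$, the upper sign, and $M$ close to the identity. Such an $M$ fixes an arc of $c$ pointwise, and an orientation-preserving isometry of $\mathbb{H}^2$ with two fixed points is the identity. \emph{There is therefore no nonzero Killing vector on any open set.} If, in addition, $c$ does not lie on a geodesic and its speed is not an even function of $z$, then (\ref{iso}) excludes discrete isometries too.

For a global isometry, $M$ and the sign are constant by connectedness. Two of our spacetimes are thus isometric exactly when their curves are related by the three-dimensional group in (\ref{iso}). The curves
\begin{equation}
c^1=\tanh z,\qquad c^2=f(\tanh z),
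\end{equation}
with $f$ an arbitrary analytic function on $[-1,1]$, already give an infinite-dimensional family of non-isometric solutions. All of them have the same source (\ref{source}), (\ref{rho}) and the same volume element (\ref{vol}).

For nonconstant $c$ the rotations of $x$ preserve the source but neither $g_c$ nor $\bar g$. For constant $c$ the metric is axially symmetric and $\bar h=dr^2/(1+r^2)+r^2d\Omega^2$. The rotations are then isometries of the asymptotic FLRW universe, and we have a regular perfect fluid counterpart of the solution in \cite{BM}.

One might expect the same source to admit a spherically symmetric metric as well. It does not, even locally and away from the centre. Suppose that $g'$ is a solution on some open set, with the same $\Lambda$ and the same source, whose Killing vectors include an $so(3)$ with two-dimensional spacelike orbits. These vectors preserve $u_\mu$, so their $t$-components are constant. Since $so(3)$ is spanned by commutators, the constants vanish. The vectors also preserve $\rho$, which is strictly increasing in $w$, so they preserve $w$. Away from $r=0$ we may therefore use $w$ as a comoving radial coordinate:
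\begin{equation}
g'=-dt^2+W^2(t,w)\,dw^2+R^2(t,w)\,d\Omega^2 .
\end{equation}
The flow is geodesic and irrotational. Its expansion and shear are fixed by the source through the conservation law and the Raychaudhuri equation,
\begin{equation}
\begin{aligned}
\Theta&=-\dot\rho/(\rho+p),\\
\sigma_{\mu\nu}\sigma^{\mu\nu}&=\Lambda-\tfrac12(\rho+3p)-\dot\Theta-\tfrac13\Theta^2 .
\end{aligned}
\end{equation}
They must therefore equal the values $3H+s$ and $\frac23s^2$ found for $g_c$. Since $s\neq0$, locally there is a fixed sign such that
\begin{equation}
\frac{\dot W}{W}+2\frac{\dot R}{R}=3H+s,\qquad \frac{\dot W}{W}-\frac{\dot R}{R}=\pm s .
\label{rates}
\end{equation}
The equation $G_{tw}=0$ says that $R_{,w}/W$ is independent of $t$. With $k(w)=1-(R_{,w}/W)^2$, the radial pressure equation is
\begin{equation}
2\frac{\ddot R}{R}+\frac{\dot R^2+k}{R^2}=\Lambda-\bar p=2\dot H+3H^2-\frac1{a^2}.
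\label{radial}
\end{equation}

Put $q=1+Fw$, so that $s=\dot q/q$. For the upper sign in (\ref{rates}), $R=aR_0(w)$ and $W=aq\,W_0(w)$. As $\dot q\neq0$, the ratio $R_{,w}/W$ is independent of time only if $R_0$ is constant. Then $k=1$, and (\ref{radial}) gives $R_0^{-2}=-1$, which is impossible. For the lower sign, $R=aq^{2/3}R_0(w)$. Using (\ref{ode}) we find
\begin{equation}
\begin{aligned}
2\frac{\ddot R}{R}+\frac{\dot R^2}{R^2}-2\dot H-3H^2
&=\frac43\,\frac{\ddot q+3H\dot q}{q}\\
&=-\frac{4}{3a^2}\,\frac{q-1}{q},
\end{aligned}
\end{equation}
and (\ref{radial}) reduces to
\begin{equation}
-\frac13+\frac43\,q^{-1}+\frac{k}{R_0^2}\,q^{-4/3}=0 .
\end{equation}
At fixed $w$ the variable $q$ ranges over an interval, on which $1$, $q^{-1}$ and $q^{-4/3}$ are linearly independent. This case is impossible too, and no such $g'$ exists.

The background in \cite{BM} is the flat Einstein--de Sitter universe. There we can even confine the structure to a ball, by nesting LTB shells with different centres. Nesting is a familiar device in Swiss cheese models \cite{ES,Korzynski}. The point here is that the orbits of the rotation group can be shifted freely inside the homogeneous gaps between the shells.

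Choose three disjoint closed intervals $I_j\subset(0,1)$ and a smooth bang time $t_B(r)$. Let $t_{B,r}<0$ in the interior of each $I_j$, $t_{B,r}=0$ elsewhere, and $t_B=0$ for $r\geq1$. Choose also a smooth $b(r)\in\mathbb{R}^3$ with $|b_{,r}|<1$ which is constant near $r=0$, for $r\geq1$, and near each $I_j$. Let its values $b_j$ on the three intervals be non-collinear. Then $y=x+b(r)$, with $r=|x|$, is a diffeomorphism of $\mathbb{R}^3$. For $t>t_B(r)$ put $S=(t-t_B)^{2/3}$ and
\begin{equation}
ds^2=-dt^2+S^2\,dy\cdot dy+(2rSS_{,r}+r^2S_{,r}^2)\,dr^2 .
\label{flat}
\end{equation}
This metric is smooth and Lorentzian, since $S_{,r}\geq0$. Near every point either $b$ or $t_B$ is constant. In the first case (\ref{flat}) is the marginally bound LTB metric with areal radius $rS$, and in the second it is Einstein--de Sitter. In both cases it is a dust solution with $\Lambda=0$, $u=\partial_t$ and
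\begin{equation}
\rho=\frac{4}{3(t-t_B)\big(t-t_B-\frac23\,r\,t_{B,r}\big)}>0 .
\label{flatrho}
\end{equation}
The source is spherically symmetric in $x$, and for $r\geq1$ the metric is exactly Einstein--de Sitter.

A global Killing vector $\xi$ of (\ref{flat}) preserves $u^\mu$ and $u_\mu$. Hence $\xi^t$ is constant and the $\xi^i$ are independent of $t$. The condition $\xi(\rho)=0$ for $r>1$ gives $\xi^t=0$. As $t\to\infty$, the spatial metric divided by $t^{4/3}$ tends to $dy\cdot dy$, locally with all derivatives, so $\xi$ is a Euclidean Killing vector in $y$. By (\ref{flatrho}), $1/\rho$ is a quadratic polynomial in $t$ whose larger root is $t_B$, so $\xi(t_B)=0$. For $r$ in the interior of $I_j$, $\xi$ is thus tangent to a Euclidean sphere centred at $b_j$, and it must vanish at $b_j$. A Euclidean Killing vector with three non-collinear zeros vanishes identically. Unlike (\ref{metric}), this solution still has local Killing vectors. We leave open whether these too can be removed while the exterior is kept exactly Einstein--de Sitter.

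We may now state the result in full. \textbf{For every open FLRW background satisfying the assumptions after (\ref{bg}), and every $F_0>0$, there is a spherically symmetric perfect fluid source which generates an infinite-dimensional family of spacetimes without any local Killing vector, and which generates no spherically symmetric spacetime.} These spacetimes are smooth for all $t>0$, globally hyperbolic, future causally geodesically complete and asymptotically FLRW, and they inherit the energy conditions of the background. For dust, $T_{\mu\nu}$, $T^\mu{}_\nu$ and $T^{\mu\nu}$ are all spherically symmetric. The mismatch found in \cite{BM} is therefore not due to heat flux, to a singular centre, or to the position of the indices. Spherical symmetry of the metric is an independent assumption, and for some spherically symmetric distributions of ordinary dust it is incompatible with the Einstein equations.

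\end{document}
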